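# An elementary proof that optimal multiphase shapes have no triple points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucur and Velichkov proved that three disjoint shape subsolutions of the torsional energy cannot meet at a point. This excludes triple junctions in a large class of multiphase shape optimization problems. We give a short proof that assumes no monotonicity formula and uses no symmetrization. It shows that a subsolution occupies at least half of the space, on logarithmic average over scales, around every point of its closure. The main tool is a Gaussian inequality, which we prove by completing a square on a circle. We also recover the accompanying results on density, separation, boundedness and perimeter.

## 1. Setting and results

Let $d\ge2$, and let $\Omega\subset\mathbb R^d$ be quasi-open with finite measure. Quasi-open sets are identified up to sets of zero capacity, and Sobolev functions are taken quasi-continuous. Put

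$$J(v)=\frac12\int|\nabla v|^2-\int v,\qquad E(\Omega)=\min_{H^1_0(\Omega)}J .$$

The minimizer is the torsion function $w=w_\Omega\ge0$. It satisfies

$$\int\nabla w\cdot\nabla\varphi=\int\varphi\qquad\text{for all }\varphi\in H^1_0(\Omega).\tag{1}$$

We use two standard facts (see [HP, Z]): $\Omega=\{w>0\}$ quasi-everywhere (q.e.), and quasi-every point is a Lebesgue point of $w$. For quasi-open $\omega\subset\Omega$, the $\gamma$-distance is

$$d_\gamma(\omega,\Omega)=\int(w_\Omega-w_\omega)=2\big(E(\omega)-E(\Omega)\big).$$

Following [B, BV], we call $\Omega$ an *energy subsolution* if there are $m,\varepsilon>0$ such that

$$E(\Omega)+m|\Omega|\le E(\omega)+m|\omega|\tag{2}$$

for every quasi-open $\omega\subset\Omega$ with $d_\gamma(\omega,\Omega)<\varepsilon$. Write

$$\theta_\Omega(x,r)=\frac{|\Omega\cap B_r(x)|}{|B_r|},\qquad K(\Omega)=\{x:\theta_\Omega(x,r)>0\text{ for all }r>0\}.$$

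The closed set $K(\Omega)$ is the measure-theoretic closure of $\Omega$. It contains the measure-theoretic boundary $\partial^M\Omega=K(\Omega)\cap K(\Omega^c)$.

**Theorem 1.** *Let $\Omega,\Omega_1,\Omega_2,\Omega_3$ be energy subsolutions, possibly with different constants, with $\Omega_1,\Omega_2,\Omega_3$ pairwise disjoint.*

**(a) Half density.** *There is $C=C(\Omega)$ such that*

$$\int_r^1\theta_\Omega(x,s)\,\frac{ds}s\ \ge\ \frac12\log\frac1r-C\qquad\text{for all }x\in K(\Omega),\ 0<r<1.$$

*In particular, $\limsup_{r\to0}\theta_\Omega(x,r)\ge\frac12$ for every $x\in K(\Omega)$.*

**(b) No triple points.** *$K(\Omega_1)\cap K(\Omega_2)\cap K(\Omega_3)=\emptyset$. In particular, $\partial^M\Omega_1\cap\partial^M\Omega_2\cap\partial^M\Omega_3=\emptyset$.*

**(c) Separation.** *Up to sets of zero capacity, the open set $\mathbb R^d\setminus K(\Omega_2)$ contains $\Omega_1$ and is disjoint from $\Omega_2$.*

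**(d) Structure.** *The set $K(\Omega)$ is compact and equals $\Omega$ almost everywhere. Its complement is exactly the set of points where $\Omega$ has density zero. The perimeter satisfies $P(\Omega)\le|\Omega|/\sqrt{2m}$.*

Section 4 applies this to the cells of optimal multiphase configurations.

### Previous work

Part (b) is the main theorem of Bucur and Velichkov [BV, Theorem 4.6]. They also proved (c), the description of the points of density zero, and the bound $\limsup_{r\to0}\theta_\Omega(x,r)\ge c_d$ for an unspecified $c_d>0$. Boundedness and finiteness of the perimeter go back to Bucur [B].

The proof of (b) in [BV] has three layers.

1. Barriers, trace inequalities and an iteration give nondegeneracy and density estimates, following Alt and Caffarelli [AC]. These are then converted into lower bounds on gradients.
2. A three-phase monotonicity formula contradicts those bounds. It is proved by a further iteration, using the two-phase theorem of Caffarelli, Jerison and Kenig [CJK]. Velichkov [V] gives a detailed account.
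3. Both monotonicity formulas rest on the Friedland–Hayman inequality [FH]. The proofs of it known to me use symmetrization and then analyze a family of one-dimensional eigenvalue problems. See [CS, §12.2] for the argument of Beckner, Kenig and Pipher, and [BJ, S] for recent treatments.

Later proofs of the absence of triple points in related problems also use a three-phase formula. These include [BoV], which uses the version for eigenfunctions due to Conti, Terracini and Verzini [CTV], as well as [MST] and the 2026 paper [SV].

### What is new

We replace all three layers by one differential inequality for the Gaussian mean of $w^2$, namely (8) below. It involves a single phase, and it gives both nondegeneracy and (a). Part (b) then holds because three halves exceed one. The whole proof is in Sections 2 and 3. Beyond the facts recalled above, it uses only basic measure theory and Sobolev calculus.

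To my knowledge, estimate (a) for subsolutions and the proof of Lemma 3 are new. The constant $\frac12$ is optimal, since a set of finite perimeter has density $\frac12$ on its reduced boundary.

The appendix shows that the same method proves the three-phase monotonicity formula itself, with an explicit exponent independent of the dimension. Theorem 1 does not depend on the appendix.

Several ideas are borrowed. The Gaussian rotation is due to Maurey and Pisier [P]. Differential inequalities for quadratic means go back to Carleman. Gaussian weights were used in this subject by Caffarelli and by Beckner, Kenig and Pipher (see [CS]). The perimeter argument is Bucur's [B].

## 2. A Gaussian inequality

**Lemma 2.** *Let $f\in H^1(\mathbb R/2\pi\mathbb Z)$, taken continuous. Then*

$$\int_0^{2\pi}f'(t)^2\,dt\ \ge\ \int_0^{2\pi}f(t)^2\Big(\mathbf 1_{\{f(t-\pi/2)=0\}}+\mathbf 1_{\{f(t+\pi/2)=0\}}\Big)dt .$$

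*Proof.* If $f$ has no zero, the right side vanishes. Otherwise it suffices to prove the inequality on each component $(a,b)$ of $\{f\ne0\}$. On this interval define

$$\psi(t)=\min\{t-a,\tfrac\pi2\}-\min\{b-t,\tfrac\pi2\}\in(-\tfrac\pi2,\tfrac\pi2).$$

Since $f$ has no zero in $(a,b)$, the weight in the statement is at most

$$\mathbf 1_{\{t-a\le\pi/2\}}+\mathbf 1_{\{b-t\le\pi/2\}}=\psi'(t)\qquad\text{a.e.}$$

At almost every point, either $\psi'\ge1$ or $\psi=0$. Hence the locally Lipschitz function $q=\tan\psi$ satisfies

$$q'-q^2=\psi'+(\psi'-1)q^2\ge\psi'.$$

For $g\in C_c^\infty(a,b)$, integration by parts gives

$$0\le\int_a^b(g'+qg)^2=\int_a^b g'^2-\int_a^b(q'-q^2)g^2\le\int_a^b g'^2-\int_a^b\psi'g^2 .$$

As $\psi'$ is bounded and $f\in H^1_0(a,b)$, approximation gives $\int_a^bf'^2\ge\int_a^b\psi'f^2$. ∎

**Lemma 3.** *Let $X$ be a standard Gaussian vector in $\mathbb R^d$. If $u\in H^1_{\rm loc}(\mathbb R^d)$ and $\mathbb E\big[u(X)^2+|\nabla u(X)|^2\big]<\infty$, then*

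$$\mathbb E|\nabla u(X)|^2\ \ge\ 2\,\mathbb P\big(u(X)=0\big)\,\mathbb E\,u(X)^2 .$$

*Proof.* Let $Y$ be an independent copy of $X$, and put

$$X_t=X\cos t+Y\sin t,\qquad f(t)=u(X_t).$$

For each $t$, the vectors $X_t$ and $X_t'=X_{t+\pi/2}=-X_{t-\pi/2}$ are independent standard Gaussians. For $u\in C_c^\infty$ we have $f'(t)=\nabla u(X_t)\cdot X_t'$, so

$$\mathbb E\int_0^{2\pi}f^2=2\pi\,\mathbb E\,u(X)^2,\qquad \mathbb E\int_0^{2\pi}f'^2=2\pi\,\mathbb E|\nabla u(X)|^2 .$$

By density of $C_c^\infty$ in the Gaussian Sobolev space, these identities extend to every $u$ in the statement. In particular, almost surely $f$ agrees a.e. with a periodic $H^1$ function. Independence also gives

$$\mathbb E\int_0^{2\pi}f(t)^2\,\mathbf 1_{\{f(t\pm\pi/2)=0\}}\,dt=2\pi\,\mathbb P\big(u(X)=0\big)\,\mathbb E\,u(X)^2 .$$

Now take expectations in Lemma 2. ∎

*Remark.* Lemma 3 is the Gaussian form of a bound of Friedland and Hayman, and I claim novelty only for its proof. Suppose $u\ge0$ is nonzero, homogeneous of degree $\alpha>0$, and harmonic in the cone where it is positive. Integration by parts gives $\mathbb E|\nabla u(X)|^2=\alpha\,\mathbb E\,u(X)^2$, so $\alpha\ge2\,\mathbb P(u(X)=0)$. For two disjoint cones this gives their inequality $\alpha_1+\alpha_2\ge2$.

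### The Gaussian kernel

Let $G(y)=G_{x,r}(y)=(2\pi r^2)^{-d/2}e^{-|y-x|^2/(2r^2)}$, and let $u\in H^1(\mathbb R^d)$. After scaling, Lemma 3 reads

$$r^2\int|\nabla u|^2G\ \ge\ 2\Big(\int_{\{u=0\}}G\Big)\int u^2G.\tag{3}$$

Since $\partial_rG=r\Delta G$, one integration by parts gives

$$\frac r2\,\frac d{dr}\int u^2G=r^2\int|\nabla u|^2G-r^2\int\nabla u\cdot\nabla(uG).\tag{4}$$

Finally, Gaussian densities are averages of densities in balls. For a measurable set $S$, the identity $e^{-|y|^2/2}=\int_{|y|}^\infty te^{-t^2/2}dt$ gives

$$\mu_S(x,r):=\int_SG_{x,r}=\int_0^\infty\theta_S(x,tr)\,k(t)\,dt,$$

where $k(t)=(2\pi)^{-d/2}|B_t|\,te^{-t^2/2}$ is a probability density. So $\mu_S(x,r)\to1$ as $r\to0$ whenever $S$ has density one at $x$.

Replacing $\theta_S(x,s)$ by $\theta_S(x,ts)$ changes its integral against $ds/s$ over any interval by at most $2|\log t|$. Therefore, for $0<a<b$,

$$\Big|\int_a^b\big(\mu_S(x,s)-\theta_S(x,s)\big)\frac{ds}s\Big|\le2\int_0^\infty|\log t|\,k(t)\,dt=C_d.\tag{5}$$

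## 3. Proof of Theorem 1

Let $\Omega$ be an energy subsolution. We may assume $|\Omega|>0$.

### Step 1. Comparison

For every $\varphi\in H_0^1(\Omega)$,

$$\min\big\{\varepsilon,\ 2m\,|\Omega\cap\{\varphi=w\}|\big\}\le\int|\nabla\varphi|^2.\tag{6}$$

Indeed, $\omega=\Omega\cap\{\varphi\ne w\}$ is quasi-open and $w-\varphi\in H_0^1(\omega)$. By (1),

$$d_\gamma(\omega,\Omega)\le2\big(J(w-\varphi)-J(w)\big)=\int|\nabla\varphi|^2 .$$

If the right side is less than $\varepsilon$, then (2) gives $2m|\Omega\setminus\omega|\le d_\gamma(\omega,\Omega)$. This proves (6).

### Step 2. The differential inequality

Put $\mu=\mu_\Omega(x,r)$ and

$$n=n(x,r)=\frac1r\Big(\int w^2G_{x,r}\Big)^{1/2}.$$

The function $n$ is positive and smooth. Primes will denote derivatives in $r$. By (1) and the Cauchy–Schwarz inequality,

$$\int\nabla w\cdot\nabla(wG)=\int wG\le rn.\tag{7}$$

Inserting (3) and (7) in (4) gives $\frac r2(r^2n^2)'\ge2(1-\mu)r^2n^2-r^3n$. Dividing by $r^2n$, we obtain

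$$\boxed{\,rn'\ \ge\ (1-2\mu)\,n-r.\,}\tag{8}$$

### Step 3. Nondegeneracy

We claim that there are $\delta,r_0>0$, depending only on $d,m,\varepsilon$, such that

$$n(x,r)\ge\delta\qquad\text{for all }x\in K(\Omega),\ 0<r\le r_0.\tag{9}$$

Let $R=\sqrt{8d}$. By Chebyshev's inequality, $G$ has mass at most $\frac18$ outside $B_{Rr}(x)$. Take a Lipschitz cutoff $0\le\eta\le1$ that equals $1$ on $B_{Rr}(x)$, vanishes outside $B_{(R+1)r}(x)$, and has $|\nabla\eta|\le1/r$. On the larger ball, $G\ge c_dr^{-d}$. Testing (1) with $\eta^2w$ and using (7), we get

$$\int|\nabla(\eta w)|^2=\int w^2|\nabla\eta|^2+\int\eta^2w\le C_d\,r^d\,(n^2+rn).$$

Suppose $2m|B_{Rr}|\le\varepsilon$. Then (6) with $\varphi=\eta w$ bounds $2m|\Omega\cap B_{Rr}(x)|$ by the same quantity. Since $G\le r^{-d}$,

$$\mu\le\frac18+\frac{C_d}{2m}(n^2+rn).$$

Choose $\delta$ with $C_d\delta^2/m=\frac18$. Then choose $r_0\le\min\{1,\delta/4\}$ with $2m|B_{Rr_0}|\le\varepsilon$. For every $x$ and every $r\le r_0$, the last display and (8) give

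$$n\le\delta\ \Longrightarrow\ \mu\le\tfrac14,\qquad\qquad n=\delta\ \Longrightarrow\ rn'\ge\tfrac\delta2-r>0.\tag{10}$$

Suppose that $n(x,r_1)<\delta$ for some $r_1\le r_0$. Then $n(x,r)<\delta$ for all $r\le r_1$. Otherwise, at the largest $r<r_1$ with $n=\delta$ we would have $n'\le0$, contrary to (10). It follows that $\mu\le\frac14$ for all $r\le r_1$, so $\Omega$ does not have density one at $x$.

Thus (9) holds at all points of density one. These points are dense in $K(\Omega)$ by Lebesgue's density theorem, and $n$ is continuous in $x$. This proves (9).

### Step 4. Conclusion

**(a)** Let $x\in K(\Omega)$. Dividing (8) by $rn$ and using (9) gives

$$\frac{1-2\mu}{r}\le(\log n)'+\frac1\delta\qquad(0<r\le r_0).$$

Integrating, and using (9) once more,

$$\int_r^{r_0}\big(1-2\mu_\Omega(x,s)\big)\frac{ds}s\le\log\frac{n(x,r_0)}\delta+\frac{r_0}\delta .$$

The right side is bounded uniformly in $x$, because $n(x,r_0)\le r_0^{-1-d/2}\|w\|_{L^2}$. By (5), replacing $\mu_\Omega$ by $\theta_\Omega$ costs a constant. The scales between $r_0$ and $1$ cost another constant. This proves (a).

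**(b)** By disjointness, $\theta_{\Omega_1}+\theta_{\Omega_2}+\theta_{\Omega_3}\le1$. At a point common to the three closures, (a) would give

$$\log\frac1r\ \ge\ \frac32\log\frac1r-C\qquad\text{for all }0<r<1,$$

which is false for small $r$.

**(c)** Quasi-every $x\in\Omega$ is a Lebesgue point of $w$ with $w(x)>0$. At such a point,

$$w(x)\big(1-\theta_\Omega(x,r)\big)\le\frac1{|B_r|}\int_{B_r(x)}|w-w(x)|\longrightarrow0 .$$

So $\Omega$ has density one at quasi-every one of its points. In particular, $\Omega_2\subset K(\Omega_2)$ q.e. Moreover, at quasi-every point of $\Omega_1$ the set $\Omega_2$ has density zero. By (a), such a point is not in $K(\Omega_2)$.

**(d)** By dominated convergence, $n(x,r_0)\to0$ as $|x|\to\infty$. Hence (9) shows that the closed set $K(\Omega)$ is bounded. By (a), the points of density zero are exactly those outside $K(\Omega)$. Lebesgue's density theorem then gives $K(\Omega)=\Omega$ a.e.

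For the perimeter, take $\varphi=\min\{w,t\}$ with $0<t<\varepsilon/|\Omega|$. By (1),

$$\int|\nabla\varphi|^2=\int\varphi\le t|\Omega|<\varepsilon .$$

So (6) gives $2m|\{0<w\le t\}|\le t|\Omega|$. By Cauchy–Schwarz,

$$\int|\nabla(\varphi/t)|\le\frac1t\,|\{0<w\le t\}|^{1/2}\Big(\int|\nabla\varphi|^2\Big)^{1/2}\le\frac{|\Omega|}{\sqrt{2m}} .$$

As $t\to0$, we have $\varphi/t\to\mathbf 1_\Omega$ in $L^1$. Lower semicontinuity of the total variation finishes the proof. ∎

## 4. Multiphase problems

Let $D\subset\mathbb R^d$ be bounded and open. As in [BV], a real functional $F$ on quasi-open subsets of $D$ is *$\gamma$-Lipschitz* if for each $\Omega$ there are $C,\varepsilon>0$ such that

$$|F(\omega)-F(\Omega)|\le C\,d_\gamma(\omega,\Omega)$$

for all quasi-open $\omega\subset\Omega$ with $d_\gamma(\omega,\Omega)\le\varepsilon$. The main examples are the Dirichlet eigenvalues $\lambda_k$ [B]. The next statement contains [BV, Theorem 5.3] and the geometric consequences drawn from it there.

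**Corollary 4.** *Let $m>0$, let $g:\mathbb R^h\to\mathbb R$ be locally Lipschitz, and let $F_1,\dots,F_h$ be $\gamma$-Lipschitz. Suppose that $(\Omega_1,\dots,\Omega_h)$ minimizes*

$$g\big(F_1(\Omega_1),\dots,F_h(\Omega_h)\big)+m\sum_{i=1}^h|\Omega_i|$$

*among pairwise disjoint quasi-open subsets of $D$. Then every cell is an energy subsolution, so all conclusions of Theorem 1 hold. In particular, no three cells meet at a point.*

*Up to sets of zero capacity, the open set $D_i=D\setminus\bigcup_{j\ne i}K(\Omega_j)$ contains $\Omega_i$ and misses the other cells. If $g$ is strictly increasing in its $i$-th variable, then $\Omega_i$ minimizes $F_i$ among quasi-open subsets of $D_i$ of measure $|\Omega_i|$.*

*Proof.* Replace $\Omega_i$ by a quasi-open $\omega\subset\Omega_i$ with $d_\gamma(\omega,\Omega_i)$ small. Minimality and the Lipschitz hypotheses give a constant $L>0$, independent of $\omega$, such that

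$$m|\Omega_i\setminus\omega|\le L\,d_\gamma(\omega,\Omega_i)=2L\big(E(\omega)-E(\Omega_i)\big).$$

This is (2) with constant $m/(2L)$. The properties of $D_i$ follow from Theorem 1(c). Every quasi-open subset of $D_i$ is therefore an admissible replacement for $\Omega_i$, which proves the last claim. ∎

## Appendix. The three-phase monotonicity formula

**Theorem 5.** *Let $u_1,u_2,u_3\in H^1(B_1)$ be nonnegative, with $\Delta u_i\ge-1$ in distributions and $u_iu_j=0$ a.e. for $i\neq j$. Put $A_i(r)=\int_{B_r}|\nabla u_i|^2|y|^{2-d}dy$. For every $0<\kappa<\frac23$ and $0<r\le1$,*

$$\prod_{i=1}^3\frac{A_i(r)}{r^{2+\kappa}}\le C(d,\kappa)\prod_{i=1}^3\big(1+A_i(1)\big).$$

The known form has an unspecified exponent $\kappa>0$ and right side $C(1+\sum_iA_i(1))^3$; see [V] and [SV, Theorem 2.3]. The cube is missing in the arXiv statement of [BV, Lemma 2.10]. It is needed, as one sees by multiplying three subharmonic phases by a large constant.

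*Proof.* We may assume that all $A_i(1)$ are finite. Choose $\alpha\in(0,4)$ and $\tau>0$ with $\alpha(2-3\tau)=6+3\kappa$. Constants below depend only on $d,\alpha,\tau$. For one of the functions $u=u_i$, write $A=A_i$ and $z(s)=|\{u=0\}\cap B_s|/|B_s|$. We prove the one-phase estimate

$$A(r)\le C\big(1+A(1)\big)\exp\Big(-\alpha\int_r^1\big(z(s)-\tau\big)\frac{ds}s\Big).\tag{11}$$

Since $z_1+z_2+z_3\ge2$, the product of the three estimates (11) gives the theorem.

**Step 1.** Suppose that $\|u\|_{L^2(B_1)}\le1$. We show that

$$A(r)\le C\exp\Big(-\alpha\int_r^1z(s)\frac{ds}s\Big)\qquad(0<r\le\tfrac12).\tag{12}$$

Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Let $v=\chi u$, extended by zero. For $0<r\le1$ and $G=G_{0,r}$, put

$$H(r)=\int v^2G,\qquad I(r)=r^2\int|\nabla v|^2G,\qquad\zeta(r)=\int_{\{v=0\}}G .$$

On the support of $\nabla\chi$ we have $G+|\nabla G|\le Cr^2$. Together with $\Delta u\ge-1$, this gives

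$$\int\nabla v\cdot\nabla(vG)=\int\nabla u\cdot\nabla(\chi^2uG)+\int u^2\,\nabla\chi\cdot\nabla(\chi G)\le H^{1/2}+Cr^2 .$$

Set $Q=H+r^\alpha$ and $\sigma=2-\alpha/2>0$. Both $r^2H^{1/2}$ and $r^4$ are at most $r^\sigma Q$. Using (4), and then $2I\ge4\zeta H$ from (3), we obtain

$$rQ'\ \ge\ 2I+\alpha r^\alpha-Cr^\sigma Q\ \ge\ (\alpha\zeta-Cr^\sigma)\,Q.\tag{13}$$

Integrating the resulting bound for $(\log Q)'$ and applying (5) gives

$$Q(a)\le C\,Q(b)\exp\Big(-\alpha\int_a^bz(s)\frac{ds}s\Big)\qquad(0<a\le b\le1).\tag{14}$$

In particular, $Q(s)\le CQ(r)$ for $s\le r$. The first inequality in (13) now yields

$$2\int_0^rI(s)\frac{ds}s\le Q(r)+C\int_0^rs^{\sigma-1}Q(s)\,ds\le CQ(r).$$

By scaling, $\int_0^{|y|}s\,G_{0,s}(y)\,ds=c_d|y|^{2-d}$. So for $r\le\frac12$ the left side above is at least $2c_dA(r)$. Since $Q(1)\le2$, (14) with $a=r$ and $b=1$ proves (12).

**Step 2.** For general $u$, divide by $(1+A(1))^{1/2}$. This preserves $\Delta u\ge-1$, so it suffices to prove (11) when $A(1)\le1$.

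Fix $r$. Let $\rho$ be the largest $s\in[r,1]$ with $z(s)\ge\tau$, and let $\rho=r$ if there is none. Then

$$\int_r^1\big(z(s)-\tau\big)\frac{ds}s\le\int_r^\rho z(s)\frac{ds}s.\tag{15}$$

If $\rho\le2r$, the right side is at most $\log2$, and (11) follows from $A(r)\le1$.

Otherwise, put $\tilde u(y)=u(\rho y)$. Then $\Delta\tilde u\ge-1$ and $\int_{B_1}|\nabla\tilde u|^2\le A(\rho)\le1$. Also, $\tilde u$ vanishes on at least a fraction $\tau$ of $B_1$. Poincaré's inequality gives $\|\tilde u\|_{L^2(B_1)}\le L$ for some $L=L(d,\tau)\ge1$. Applying (12) to $\tilde u/L$ at radius $r/\rho$, we get

$$A(r)\le CL^2\exp\Big(-\alpha\int_r^\rho z(s)\frac{ds}s\Big).$$

With (15), this proves (11). ∎

## References

- **[AC]** H. W. Alt, L. A. Caffarelli, *Existence and regularity for a minimum problem with free boundary*, J. Reine Angew. Math. 325 (1981), 105–144.
- **[B]** D. Bucur, *Minimization of the k-th eigenvalue of the Dirichlet Laplacian*, Arch. Ration. Mech. Anal. 206 (2012), 1073–1083.
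- **[BJ]** T. Beck, D. Jerison, *The Friedland–Hayman inequality and Caffarelli's contraction theorem*, arXiv:2102.00571.
- **[BoV]** B. Bogosel, B. Velichkov, *A multiphase shape optimization problem for eigenvalues: qualitative study and numerical results*, arXiv:1606.02513.
- **[BV]** D. Bucur, B. Velichkov, *Multiphase shape optimization problems*, arXiv:1310.2448. Statement numbers refer to the arXiv version.
- **[CJK]** L. A. Caffarelli, D. Jerison, C. E. Kenig, *Some new monotonicity theorems with applications to free boundary problems*, Ann. of Math. 155 (2002), 369–404.
- **[CS]** L. A. Caffarelli, S. Salsa, *A Geometric Approach to Free Boundary Problems*, AMS, 2005.
- **[CTV]** M. Conti, S. Terracini, G. Verzini, *An optimal partition problem related to nonlinear eigenvalues*, J. Funct. Anal. 198 (2003), 160–196.
- **[FH]** S. Friedland, W. K. Hayman, *Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions*, Comment. Math. Helv. 51 (1976), 133–161.
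- **[HP]** A. Henrot, M. Pierre, *Variation et optimisation de formes*, Springer, 2005.
- **[MST]** D. Mazzoleni, M. S. Santos, H. Tavares, *Free boundary regularity for a spectral optimal partition problem with volume and inclusion constraints*, arXiv:2409.14916.
- **[P]** G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, Lecture Notes in Math. 1206, Springer, 1986, 167–241.
- **[S]** E. Salato, *A self-contained proof of the Alt–Caffarelli–Friedman monotonicity formula*, arXiv:2506.13473.
- **[SV]** G. Siclari, B. Velichkov, *On a multiphase vectorial Bernoulli free boundary problem*, arXiv:2605.19757.
- **[V]** B. Velichkov, *A note on the monotonicity formula of Caffarelli–Jerison–Kenig*, Rend. Lincei Mat. Appl. 25 (2014), 165–189.
- **[Z]** W. P. Ziemer, *Weakly Differentiable Functions*, Springer, 1989.
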